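\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{proofclaim}{\noindent{\em Proof of the claim.}}{\hfill$\diamond$\medskip}
\newcommand{\E}{\mathbb E}
\newcommand{\tO}{\widetilde O}

\title{Packing colourings of clique-free covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cambie, Cames van Batenburg, Davies and Kang conjectured that a $K_r$-free correspondence cover of maximum degree $D$ splits into independent transversals once its lists have size $C_rD/\ln D$. We prove this conjecture for every $r$. In particular, $K_r$-free graphs of maximum degree $\Delta$ have list and correspondence packing number $O_r(\Delta/\ln\Delta)$.
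\end{abstract}

\section{Introduction}

In~\cite{CCDK}, Cambie, Cames van Batenburg, Davies and Kang began a systematic study of list packing, where the lists of a graph must be split entirely into disjoint proper colourings. The problem amounts to ordering each list.

\begin{definition}
A \emph{$k$-fold cover} is a finite graph $H$ together with a partition of $V(H)$ into independent sets of size $k$, called \emph{parts}, such that no vertex has two neighbours in the same part. An \emph{orientation} of a part $P$ is a bijection $\sigma_P:P\to[k]$, and $\sigma_P(v)$ is the \emph{position} of $v$. A \emph{packing} of $H$ is an orientation of all parts in which adjacent vertices have different positions.
\end{definition}

\noindent A packing is thus a partition of $H$ into $k$ independent transversals.

\begin{definition}
We call $H$ a cover \emph{of a graph $G$} if its parts are indexed by $V(G)$ and its edges only join parts indexed by adjacent vertices. The \emph{correspondence packing number} $\chi_c^\star(G)$ is the least $k$ such that every $k$-fold cover of $G$ has a packing. The \emph{list packing number} $\chi_\ell^\star(G)$ is defined in the same way, using only the covers that come from list assignments.
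\end{definition}

A cover of maximum degree $D$ has a packing when $k\ge 2D+o(D)$~\cite{LS,CCDK}, and an almost complete one when $k\ge D+o(D)$~\cite{CT}. For bipartite $G$ of maximum degree $\Delta$, it is proved in~\cite{CCDK} that $\chi_c^\star(G)\le(1+o(1))\Delta/\ln\Delta$, and Zhang~\cite{Zhang} recently replaced $\Delta$ there by the maximum degree of the cover.

More is known about finding a single colouring. Triangle-free graphs need $O(\Delta/\ln\Delta)$ colours~\cite{Joh1,Molloy,Bern}. For $K_r$-free graphs, Johansson's bound~\cite{Joh2} has an extra factor $\ln\ln\Delta$. Two recent preprints of OpenAI remove this factor, first for the independence number~\cite{OAI1} and then for the correspondence chromatic number~\cite{OAI2}, settling conjectures from~\cite{AEKS} and~\cite{AKS}.

The authors of~\cite{CCDK} conjectured a statement stronger than these bounds in two ways: it asks for a whole packing, and its hypotheses concern only the cover. We know of no published bound $o(D)$ for it, for any $r\ge3$. It is our main result.

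\begin{theorem}\label{thm:main}
For every $r\ge3$ there is a constant $C_r$ such that, whenever $D\ge2$ and $k\ge C_rD/\ln D$, every $K_r$-free $k$-fold cover of maximum degree at most $D$ has a packing.
\end{theorem}

\noindent A cover of a $K_r$-free graph is $K_r$-free, and its maximum degree is at most that of the graph.

\begin{corollary}
Every $K_r$-free graph $G$ of maximum degree $\Delta\ge2$ satisfies $\chi_\ell^\star(G)\le\chi_c^\star(G)\le\lceil C_r\Delta/\ln\Delta\rceil$.
\end{corollary}

Both bounds are optimal up to the value of $C_r$, since there are triangle-free graphs of chromatic number $\Omega(\Delta/\ln\Delta)$~\cite{Bol}. Theorem~\ref{thm:main} also contains the conjecture of Anderson, Bernshteyn and Dhawan~\cite{ABD}, which asks for one transversal.\\

The plan of the proof comes from the work of Cohen and Lochet~\cite{CL} on equitable orientations. They choose a whole permutation at a time. A lemma on generalized derangements supplies conflict-free permutations for any set that is not under too much \emph{pressure}, and a local lemma argument (in their case entropy compression) is used only to keep the pressure low. We do the same, with Lemma~\ref{lem:der} as the derangement lemma. Here a vertex has about $\ln k$ times more neighbours than positions, so pressure must be weighted. We measure it with Johansson's weights, entropy and energy~\cite{Joh1,MR}. Earlier uses of Hall's theorem to extend partial packings are in~\cite{Yuster,CCDK}.

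Triangles make the pressure grow. As in~\cite{Joh2}, we counter this by multiplying the weights by extra random factors. The next lemma, proved in Section~\ref{sec:tri}, provides these factors, and it is the only place where cliques are excluded. It is strong enough to reprove the bounds of~\cite{OAI1,OAI2}. We quote nothing from those preprints, but their methods may overlap with Section~\ref{sec:tri}, and we claim no priority for that section. Our contribution is the packing theorem.

In a graph with vertex weights $w$, write $w(S)=\sum_{v\in S}w(v)$ and
\[
d(v)=w(N(v)),\qquad \tau(v)=\sum_{u\in N(v)}w(u)\,w(N(u)\cap N(v)).
\]
We call $d(v)$ the \emph{weighted degree} of $v$. A \emph{move} is a function $g$ from the vertices to $[-1,\infty)$. For $a\ge-1$ let $\psi(a)=(1+a)\ln(1+a)-a$, with $0\ln0=0$. Note that $0\le\psi(a)\le a^2$.

\begin{lemma}\label{lem:moves}
For every $r\ge3$ there are $C,L_0>0$ with the following property. Let $L\ge L_0$ and $W=\exp(\ln^5L)$. Let $G$ be a finite $K_r$-free graph with weights in $(0,1]$ and weighted degrees at most $L$. Then there is a finite family of moves $g$, with rates $\rho_g>0$, such that every vertex $v$ satisfies
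\begin{equation}\label{eq:moves}
\sum_g\rho_g\Big(\psi(g(v))+g(v)\sum_{u\in N(v)}w(u)g(u)\Big)\le C\,d(v)-\tau(v).
\end{equation}
Moreover:
\begin{itemize}
\item[(a)] Each move takes values at most $W$. Its support has weight at most $W$, any two vertices of the support are at distance at most $W$ in $G$, and the support contains at most $W$ members of any set of vertices with pairwise disjoint neighbourhoods.
\item[(b)] The rates of the moves whose support contains a given vertex sum to at most $W$.
\end{itemize}
\end{lemma}

\section{Algorithm}\label{sec:alg}

Fix $r$, take $C$ from Lemma~\ref{lem:moves}, and put $\beta_0=60(C+1)$. We prove the following form of the result.

\begin{theorem}\label{thm:k}
If $k$ is large enough in terms of $r$, then every $K_r$-free $k$-fold cover $H$ of maximum degree $D\le k\ln k/(1000\beta_0)$ has a packing.
\end{theorem}

This implies Theorem~\ref{thm:main}. Indeed, if $k\ge C_rD/\ln D$ and $C_r\ge1$, then $k\ge C_r$ and $k\ge\sqrt D$, so $k\ln k\ge C_rD/2$.

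From now on $k$ is large, and
\[
\delta=k^{-1/20},\qquad L=\ln(1/\delta),\qquad W=\exp(\ln^5L)=k^{o(1)}.
\]
The notation $\tO$ hides factors $k^{o(1)}$ that depend only on $k$ and $r$.

An \emph{entry} is a pair $(v,i)\in V(H)\times[k]$. Entries $(u,i)$ and $(v,i)$ are adjacent when $uv\in E(H)$, so the entries form $k$ disjoint copies of $H$. The entries of a part $P$ form a $k\times k$ matrix, with \emph{rows} $\{v\}\times[k]$ and \emph{columns} $P\times\{i\}$. A \emph{line} is a row or a column. Orienting $P$ \emph{places} the entries $(v,\sigma_P(v))$, one in each line of $P$. We often use two facts: the neighbours of an entry lie in different parts, and the entries of a line have pairwise disjoint closed neighbourhoods.

\begin{lemma}\label{lem:conc}
Let $\Omega_1,\dots,\Omega_n$ be disjoint finite sets, let $R_j\subseteq\Omega_j$ be independent random subsets, and let $R=\bigcup R_j$. Let $F$ be a function on the subsets of $\bigcup\Omega_j$ which changes by at most $c(\alpha)$ when an element $\alpha$ is added. Write $c(S)=\sum_{\alpha\in S}c(\alpha)$. If always $c(R_j)\le k^{-7/10}$, and $\E\,c(R)\le k^{1/6}$, then
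\[
\Pr\big(|F(R)-\E F(R)|>\delta^4\big)\le\exp(-k^{1/10}).
\]
\end{lemma}

\begin{proof}
Freedman's inequality~\cite{Freedman} says that a martingale with increments bounded by $b$ and total conditional variance at most $V$ moves by $s$ or more with probability at most $2\exp(-s^2/(2V+2bs/3))$. Expose the $R_j$ in turn. Given the earlier sets, the conditional mean of $F$ when $R_j=S$ is within $c(S)$ of the value obtained by putting $R_j=\emptyset$. So we may take $b=2k^{-7/10}$ and $V=\sum_j\E\,c(R_j)^2\le k^{-8/15}$. Now use $s=\delta^4=k^{-1/5}$.
\end{proof}

We use the Lov\'asz Local Lemma~\cite{AS} in this form: events of probability at most $x$, each mutually independent of all but at most $y\ge1$ others, can all be avoided if $4xy\le1$. Call two parts adjacent when $H$ has an edge between them; a part has at most $kD\le k^3$ neighbours. In each application we attach $k^{O(1)}$ bad events to each part, each of probability $\exp(-k^{\Omega(1)})$. Events attached to parts at distance more than $W+4$ will depend on disjoint sets of independent variables. Hence $y=\exp(k^{o(1)})$, and the Local Lemma applies.

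Here is the derangement lemma, which is proved in Section~\ref{sec:der}.

\begin{lemma}\label{lem:der}
Let $\mathcal A$ be a set of parts. Let $p$ be a function from the entries to $[0,1/(\delta k)]$ that vanishes outside the parts of $\mathcal A$, and let $\mathcal E$ be a set of entries containing its support. Suppose that $p(\ell)\le2$ for every line $\ell$, that $p(N(e))\le\delta\ln k$ for every $e\in\mathcal E$, and that
\begin{equation}\label{eq:rect}
p(S\times T)\ge\tfrac14\min(|S|,|T|)\quad\text{whenever }S\subseteq P\in\mathcal A,\ T\subseteq[k],\ |S|+|T|>k.
\end{equation}
For each line $\ell$, let $\eta_\ell$ be a function from the entries to $[0,k^{-3/4}]$ that vanishes outside $N(\ell)$ and satisfies $\sum_zp(z)\eta_\ell(z)\le1$. Then there is a function $q\ge0$ on the entries such that:
\begin{itemize}
\item[(i)] $q$ is doubly stochastic on each part of $\mathcal A$, and its support is an independent subset of the support of~$p$;
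\item[(ii)] $q(N(e))\le1/2$ for every $e\in\mathcal E$;
\item[(iii)] $\sum_zq(z)\eta_\ell(z)\le10\sum_zp(z)\eta_\ell(z)+\delta^4$ for every line $\ell$.
\end{itemize}
\end{lemma}

The algorithm maintains a number $\beta$ and orientations of some of the parts, with no two placed entries adjacent. Each entry $e$ of an unoriented part has a weight $p(e)\ge0$ and is either \emph{live} or \emph{frozen}. No live entry is adjacent to a placed one. We write $\bar p$ for the function equal to $p$ on live entries and to $0$ on all others.

\begin{definition}
The \emph{pressure} on a live entry $e$ is $d(e)=\bar p(N(e))$, and its \emph{potential} is
\[
\varphi(e)=p(e)\ln(kp(e))+\beta\,p(e)d(e).
\]
A frozen entry keeps the weight and the potential that it had when it was frozen.
\end{definition}

\begin{algorithm}[H]
\KwData{A cover $H$ as in Theorem~\ref{thm:k}}
\KwResult{A packing of $H$}
$\beta\gets\beta_0$; every entry is live and has weight $1/k$\\
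\While{$\beta<1/\delta$}{
Step 1: choose a set of \emph{active} parts among the unoriented ones\\
Step 2: obtain a matrix $q$ on each active part from Lemma~\ref{lem:der}\\
Step 3: orient the active parts, update the weights, and multiply $\beta$ by $1+\delta/2$\\
Freeze, simultaneously, all live entries with $p(e)=0$, $p(e)>1/(\delta k)$ or $\beta d(e)>L$
}
Orient all remaining parts using Lemma~\ref{lem:der}
\caption{Orienting the parts}
\end{algorithm}
\medskip

There are $O(\delta^{-1}\ln k)$ rounds, and $\beta\le2/\delta$ throughout. Freezing increases no pressure and no potential. So between rounds every live entry satisfies
\begin{equation}\label{eq:live}
0<p(e)\le1/(\delta k),\qquad\beta d(e)\le L.
\end{equation}
Since $x\ln(kx)\ge-1/k$ for $x\ge0$, every entry has $\varphi(e)\ge-1/k$, and every frozen entry has $\varphi(e)\ge Lp(e)-1/k$.

Let $\varepsilon_n=n\delta^{3/2}$, which is $o(1)$ throughout. We show that the choices can be made so that, after $n$ rounds, every unoriented part $P$ satisfies:
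\begin{itemize}
\item[(I1)] $|p(\ell)-1|\le\varepsilon_n$ for each line $\ell$;
\item[(I2)] $k\sum_{v\in P}p(v,i)p(v,j)\le1+\varepsilon_n$ for all $i\ne j$;
\item[(I3)] $\sum_{e\in\ell}\varphi(e)\le L/50+\varepsilon_n$ for each line $\ell$;
\item[(I4)] all weights are at most $1/(\delta^2k)$.
\end{itemize}
These conditions and~\eqref{eq:live} hold at the start, because $\beta_0D/k\le L/50$. Suppose that (I1)--(I4) hold after $n$ rounds.

\begin{claim}\label{cl:rect}
The function $\bar p$ satisfies~\eqref{eq:rect} on every unoriented part.
\end{claim}

\begin{proofclaim}
For any set $S'$ of rows and $T'$ of columns of $P$, the Cauchy--Schwarz inequality and (I1), (I2), (I4) give
\[
p(S'\times T')^2\le|S'|\sum_{v\in P}p(\{v\}\times T')^2\le|S'|\big(o(1)|T'|+(1+o(1))|T'|^2/k\big).
\]
Let $|S|+|T|>k$ and $s=\min(|S|,|T|)$. The complement of the larger of $S,T$ has size less than both $s$ and $k/2$. Apply the inequality to this complement and the smaller set. The rectangle they span has weight at most $(1/\sqrt2+o(1))s$, so $p(S\times T)\ge0.29s$ by (I1). By (I3), the frozen entries of a line weigh at most $(L/50+2)/L\le0.03$. Hence $\bar p(S\times T)\ge s/4$.
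\end{proofclaim}

\paragraph{Step 1.}
For a live entry $e$ let $\tau(e)=\sum_{f\in N(e)}\bar p(f)\bar p(N(e)\cap N(f))$. For a line $\ell$, put
\[
\eta_\ell(z)=\bar p(e)\big(1+\beta\bar p(N(e)\cap N(z))\big)
\]
if $z$ has a (necessarily unique) neighbour $e$ in $\ell$, and $\eta_\ell(z)=0$ otherwise. Then $\eta_\ell\le(1+L)/(\delta k)$, and
\[
\Theta(\ell):=\sum_z\bar p(z)\eta_\ell(z)=\sum_{e\in\ell\text{ live}}p(e)\big(d(e)+\beta\tau(e)\big)=O(L^2).
\]
Make each unoriented part active independently with probability $\delta$, and call the other unoriented parts \emph{waiting}. Let $p^A$ be $\bar p$ restricted to the active parts. We require, for every live entry $e$ and every line $\ell$, that
\begin{equation}\label{eq:step1}
\big|\beta p^A(N(e))-\delta\beta d(e)\big|\le\delta^4,\qquad\sum_zp^A(z)\eta_\ell(z)\le\delta\Theta(\ell)+\delta^4 .
\end{equation}
One part contributes at most $\beta/(\delta k)$ to $\beta p^A(N(e))$. It has at most $k$ entries adjacent to $\ell$, so it contributes at most $(1+L)/(\delta^2k)$ to the second sum. Both sums have mean $o(1)$. By Lemma~\ref{lem:conc} and the Local Lemma, some choice of active parts satisfies~\eqref{eq:step1}. We fix it.

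\paragraph{Step 2.}
By Claim~\ref{cl:rect} and~\eqref{eq:step1}, Lemma~\ref{lem:der} applies to the active parts and $p^A$, with $\mathcal E$ the set of live entries. We fix the resulting $q$. It satisfies
\begin{equation}\label{eq:step2}
\sum_zq(z)\eta_\ell(z)\le10\delta\Theta(\ell)+11\delta^4 .
\end{equation}

\paragraph{Step 3.}
By Birkhoff's theorem, each active part has a random orientation that places each entry $z$ with probability $q(z)$. Choose these independently. The support of $q$ is independent and consists of live entries, so no conflict arises. For a live entry $e$ of a waiting part, let
\[
X(e)=\frac{\mathbf 1[\text{no neighbour of $e$ is placed}]}{\prod_{z\in N(e)}(1-q(z))}.
\]
Then $\E X(e)=1$, $X(e)\le2$, and $\E[X(e)\ln X(e)]\le2q(N(e))$. If $e\neq f$ are adjacent or lie in the same row, then
\begin{equation}\label{eq:XX}
\E[X(e)X(f)]\le\prod_{z\in N(e)\cap N(f)}\frac1{1-q(z)}\le1+2q(N(e)\cap N(f)).
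\end{equation}
Indeed, if $e$ and $f$ have distinct neighbours $z,z'$ in one part, then $z$ and $z'$ share a line. They cannot both be placed, so neither is placed with probability $1-q(z)-q(z')\le(1-q(z))(1-q(z'))$.

Next apply Lemma~\ref{lem:moves} to the graph of live entries, with weights $w=\beta p\le1$. Let each move $g$ \emph{occur} with probability $\pi_g=30\delta\rho_g/\beta\le\delta\rho_g$, independently of everything else. By~\eqref{eq:moves}, every live entry satisfies
\begin{equation}\label{eq:drift}
\sum_g\pi_g\Big(\psi(g(e))+\beta g(e)\sum_{f\in N(e)}\bar p(f)g(f)\Big)\le30\delta\big(Cd(e)-\beta\tau(e)\big).
\end{equation}
Put $U(e)=1+g(e)$ if $g$ is the only occurring move whose support contains $e$. If there is no such move, or more than one, put $U(e)=1$. Let $Y(e)=U(e)/\E U(e)$.

Fix live entries $e,f$, possibly equal. By Lemma~\ref{lem:moves}(b), two or more occurring moves have a support meeting $\{e,f\}$ with probability $O(\delta^2W^2)$. A given move meeting $\{e,f\}$ is the only one to occur with probability $\pi_g(1-O(\delta W))$. Hence $\E U(e)=1+\tO(\delta)$ and
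\begin{equation}\label{eq:YY}
\E[Y(e)Y(f)]=1+\sum_g\pi_gg(e)g(f)+\tO(\delta^2),\qquad
\E[Y(e)\ln Y(e)]\le\sum_g\pi_g\psi(g(e))+\tO(\delta^2).
\end{equation}
The second estimate uses $\E[Y\ln Y]\le\E\psi(U-1)/\E U$. Both sums over $g$ are $\tO(\delta)$ in absolute value.

Each live entry $e$ of a waiting part now receives the weight
\[
p'(e)=p(e)X(e)Y(e).
\]
Frozen weights are unchanged. An entry with a placed neighbour gets weight $0$ and is frozen at the end of the round. Also $p'(e)=\tO(p(e))$, which preserves (I4). Let $\varphi'$ be the potential after Step~3 and before freezing. It is computed from $p'$ and $\beta'=(1+\delta/2)\beta$, and only waiting parts contribute to the pressure.

\begin{claim}\label{cl:mean}
In a waiting part, Step~3 leaves the weight of each line unchanged in expectation. The expected increase of the sum in \textup{(I2)} is at most $0$, and that of the sum in \textup{(I3)} is at most $\tO(\delta^2)$.
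\end{claim}

\begin{proofclaim}
Each weight keeps its mean. Two entries of a row lie in different copies of $H$. So their factors $Y$ are independent, by Lemma~\ref{lem:moves}(a), and~\eqref{eq:XX} bounds the mean product of their factors $X$ by $1$. This deals with (I2).

For (I3), let $e$ be live, and write $\gamma(e,f)=\sum_g\pi_gg(e)g(f)$. We have
\[
\E[p'(e)\ln(kp'(e))]\le p(e)\ln(kp(e))+p(e)\Big(2q(N(e))+\sum_g\pi_g\psi(g(e))+\tO(\delta^2)\Big).
\]
For each live neighbour $f$ of $e$ in a waiting part, \eqref{eq:XX} and~\eqref{eq:YY} give
\[
\beta'\,\E[p'(e)p'(f)]\le\beta p(e)p(f)\Big(1+\frac\delta2+\gamma(e,f)+3q(N(e)\cap N(f))+\tO(\delta^2)\Big).
\]
We sum this over $f$. By~\eqref{eq:step1}, the sum of $(1+\delta/2)\beta p(f)$ is at most $(1-\delta/2)\beta d(e)+2\delta^4$. Extending the sum of $\beta p(f)\gamma(e,f)$ to all live neighbours changes it by $\tO(\delta^2)$, because $\beta p^A(N(e))=\tO(\delta)$. Using~\eqref{eq:drift}, we obtain
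\begin{align*}
\frac{\E\varphi'(e)-\varphi(e)}{p(e)}\le{}&3q(N(e))+3\beta\sum_{f\in N(e)}\bar p(f)\,q(N(e)\cap N(f))\\
&-\frac\delta2\beta d(e)+30\delta\big(Cd(e)-\beta\tau(e)\big)+\tO(\delta^2).
\end{align*}
Multiply by $p(e)$ and sum over the live entries of a line $\ell$. The two terms involving $q$ add up to $3\sum_zq(z)\eta_\ell(z)$, which is at most $30\delta\Theta(\ell)+33\delta^4$ by~\eqref{eq:step2}. The terms in $\tau$ therefore cancel, and the expected increase is at most
\[
\delta\Big(30+30C-\frac\beta2\Big)\sum_{e\in\ell\text{ live}}p(e)d(e)+\tO(\delta^2).
\]
The first term is nonpositive since $\beta\ge\beta_0$.
\end{proofclaim}

\begin{claim}\label{cl:conc}
After Step~3, each sum in \textup{(I1)--(I3)} for a waiting part differs from its mean by more than $\delta^4$ with probability at most $\exp(-k^{1/10})$.
\end{claim}

\begin{proofclaim}
We use Lemma~\ref{lem:conc}. The independent random sets are the set of placed entries of each active part and, for each move $g$, the set $\{g\}$ or $\emptyset$ according to whether $g$ occurs. Let $Z(\alpha)$ be the set of live neighbours of $\alpha$ if $\alpha$ is an entry in the support of $q$, and the support of $\alpha$ if $\alpha$ is a move. The formula for $p'$, with its denominators held fixed, makes sense for any set of such elements. It always gives $0\le p'(e)\le\tO(p(e))$, and adding $\alpha$ changes $p'$ only on $Z(\alpha)$.

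Let $N_\ell$ be the set of live entries with a live neighbour in $\ell$, so that $\beta p(N_\ell)\le kL$. Put
\[
\zeta_\ell(\alpha)=|Z(\alpha)\cap\ell|+\beta p(Z(\alpha)\cap N_\ell).
\]
An entry has at most one neighbour in $\ell$. By~\eqref{eq:live}, adding $\alpha$ therefore changes the weight and the potential of $\ell$ by at most $\tO(\delta^{-1}/k)\,\zeta_\ell(\alpha)$. By (I4), it changes the sum in (I2) for columns $\ell,\ell'$ by at most $\tO(\delta^{-3}/k)(\zeta_\ell(\alpha)+\zeta_{\ell'}(\alpha))$.

We now bound the total of $\zeta_\ell$ over one random set. For a move it is at most $2W$, by Lemma~\ref{lem:moves}(a). Consider the placed entries of an active part $Q$. If $\ell$ is a column, only one of them lies in the relevant copy of $H$, and it contributes at most $1+L$. If $\ell$ is the row of a vertex $v$, at most one of them has a neighbour in $\ell$. Also $N_\ell$ lies in the rows of the at most $D$ neighbours of $v$, and each such row contains at most one entry adjacent to a placed entry of $Q$. The total is then at most $1+\beta D/(\delta k)=\tO(\delta^{-2})$.

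Finally, a live entry lies in $Z(\alpha)$ for at most $1/2+\delta W\le1$ of the chosen $\alpha$ on average. So the expected total of $\zeta_\ell$ over all the random sets is at most $k+kL$. Lemma~\ref{lem:conc} applies, since $\tO(\delta^{-5}/k)\le k^{-7/10}$ and $\tO(\delta^{-3})\le k^{1/6}$.
\end{proofclaim}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
The sums for a waiting part $P$ depend only on the orientations of parts within distance $2$ of $P$, and on moves whose support meets $P$ or an adjacent part. Supports have diameter at most $W$, so the Local Lemma avoids all the deviations of Claim~\ref{cl:conc}. By Claim~\ref{cl:mean} and $\tO(\delta^2)+\delta^4\le\delta^{3/2}$, conditions (I1)--(I4) hold after round $n+1$.

When the loop ends we have $\beta\ge1/\delta$, so every live entry has pressure at most $\delta L$. By Claim~\ref{cl:rect}, Lemma~\ref{lem:der} applies to all unoriented parts at once, with the function $\bar p$, the live entries as $\mathcal E$, and $\eta_\ell=0$. Orient each of these parts by any permutation in the support of $q$. This completes a packing.
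\end{proof}

\section{Derangements}\label{sec:der}

We sample entries, discard those in conflict, and check that the rest still carry a well-spread doubly stochastic matrix. We use Chernoff's bounds~\cite{AS}: a sum $X$ of independent indicators satisfies $\Pr(X\le\frac45\E X)\le\exp(-\E X/50)$, and $\Pr(X\ge a)\le2^{-a}$ for $a\ge6\E X$.

\begin{proof}[Proof of Lemma~\ref{lem:der}]
Let $\mu=\delta^{-1/2}=k^{1/40}$. Make each entry $e$ a \emph{candidate} independently with probability $\mu p(e)$. A candidate is \emph{spoiled} if it is adjacent to another candidate. We require the following.
\begin{enumerate}
\item Each $S\times T$ as in~\eqref{eq:rect} contains at least $\mu s/5$ candidates, where $s=\min(|S|,|T|)$.
\item Each line contains at most $\mu/10$ spoiled candidates.
\item Each $e\in\mathcal E$ has at most $\mu/20$ neighbours that are candidates.
\item For each line $\ell$, the sum of $(10/\mu)\eta_\ell(z)$ over all candidates $z$ is at most $10\sum_zp(z)\eta_\ell(z)+\delta^4$.
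\end{enumerate}
In a given part, the rectangles in (1) with a given $s$ number at most $2k^{2s}$, because the larger side has a complement of size less than $s$. Each fails with probability at most $\exp(-\mu s/200)$. So (1) fails for that part with probability $\exp(-\Omega(\mu))$.

The entries of a line have disjoint closed neighbourhoods, so they are spoiled candidates independently. The expected number of spoiled candidates in a line is at most $2\mu\cdot\mu\delta\ln k=2\ln k$. The expected number in (3) is at most $\mu\delta\ln k=o(1)$. Thus each instance of (2) or (3) fails with probability $\exp(-\Omega(\mu))$. Lemma~\ref{lem:conc} handles (4). Each of these events involves only one part and its adjacent parts, so by the Local Lemma all four requirements can be met.

Give capacity $10/\mu$ to each unspoiled candidate and capacity $0$ to all other entries. By (1) and (2), a rectangle $S\times T$ with $|S|+|T|>k$ in a part of $\mathcal A$ has capacity at least $s\ge|S|+|T|-k$. By the max-flow min-cut theorem, each such part carries a doubly stochastic matrix $q$ bounded by the capacities. Put $q=0$ elsewhere. Then (i) holds by construction, (ii) follows from (3), and (iii) follows from (4).
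\end{proof}

\section{Triangles}\label{sec:tri}

It remains to prove Lemma~\ref{lem:moves}. By convex separation, it will be enough to satisfy any given positive combination of the inequalities~\eqref{eq:moves}. We first treat combinations whose coefficients are within a constant factor of each other, and then reduce to that case.

Let $G,w,L,W$ be as in Lemma~\ref{lem:moves}. We may assume that $G$ has no isolated vertex. For a weighted graph $F$, put
\[
m(F)=\sum_{uv\in E(F)}w(u)w(v),\qquad t(F)=\sum_{\text{triangles }uvz}w(u)w(v)w(z).
\]
We call the summands the \emph{masses} of the edges and triangles. For a set $S$ of vertices, $m(S)$ is the mass of the edges inside $S$.

Suppose that $F$ has weighted degrees at most $s$, where $s$ is large, and let $h=\lceil\ln^3s\rceil$. Let $\omega_j(v,z)$ be the sum, over all walks of length $j$ from $v$ to $z$, of the product of the weights of the $j-1$ inner vertices. Define
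\[
B_{F,s}(v)=\Big\{z:\sum_{j=1}^h\omega_j(v,z)\ge s^{-3h}\Big\}.
\]
This set contains $N(v)$, and $z\in B_{F,s}(v)$ if and only if $v\in B_{F,s}(z)$. We have $\sum_zw(z)\omega_j(v,z)\le s^j$. If the vertices of a set $I$ have pairwise disjoint neighbourhoods, then also $\sum_{z\in I}\omega_j(v,z)\le s^{j-1}$. Hence
\begin{equation}\label{eq:ball}
w(B_{F,s}(v))\le s^{5h},\qquad|I\cap B_{F,s}(v)|\le s^{5h}.
\end{equation}

A \emph{system} is a finite family of moves on $G$ with positive rates, in which each move takes values at most $W$ and is supported in $B_{G,L}(v)$ for a designated vertex $v$, its \emph{centre}. The system has \emph{load at most $\kappa$} if, for each $v$, the rates of the moves centred at $v$ sum to at most $\kappa w(v)$. By~\eqref{eq:ball} and the symmetry of these sets, a system of load at most $L^3$ satisfies (a) and (b) when $L$ is large.

Given $\lambda:V(G)\to(0,\infty)$, the \emph{profit} of a move $g$ is
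\[
-\sum_v\lambda(v)w(v)\psi(g(v))-\sum_{uv\in E(G)}(\lambda(u)+\lambda(v))w(u)w(v)g(u)g(v).
\]
The profit of a system is the sum of the profits of its moves, each multiplied by its rate. Put $R=10^8$ and $\Lambda=R^4$.

\begin{lemma}\label{lem:window}
There is $s_0=s_0(r)$ such that the following holds when $L\ge s_0$. If $G_0$ is an induced subgraph of $G$ on which $1\le\lambda\le\Lambda$, then there is a system with supports and centres in $G_0$, load at most $2L^2$, and profit at least $t(G_0)-4s_0\,m(G_0)$.
\end{lemma}

\begin{proof}
A \emph{splitting} of $G_0$ is a weighted graph $F$ with a weight-preserving homomorphism $\pi:F\to G_0$ that is injective on edges. Such a map is also injective on triangles, on each neighbourhood, and on the walks from any given vertex. So $m(F)\le m(G_0)$ and $t(F)\le t(G_0)$. If $F$ has weighted degrees at most $s\le L$, then $\pi(B_{F,s}(v))\subseteq B_{G,L}(\pi(v))$. We choose $s_0$ large enough for all the estimates below.

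\begin{claim}\label{cl:split}
Let $s_0\le s\le L$, and let $F$ be a splitting with weighted degrees at most $s$. There are a splitting $F'$ with weighted degrees at most $y=\ln^5s$, and a system in $G_0$ of load at most $L$ and profit $b$, such that
\[
t(F)\le t(F')+b+\frac{3\,t(G_0)}{\ln s}+\frac{6\,m(G_0)}s .
\]
\end{claim}

\begin{proofclaim}
Write $B(v)=B_{F,s}(v)$ and $U=s^{5h}$. For $u\in N_F(v)$, let
\[
D(u,v)=w(N_F(u)\cap B(v)),\qquad A(v)=\{u\in N_F(v):D(u,v)>y\}.
\]
We delete all edges $uv$ with $u\in A(v)$, using moves to pay for the lost triangles. Then we split the vertices.

\emph{The moves.} Let $\theta=U^{-2}$. Call $A\subseteq V(G)$ \emph{sparse} if $w(N_G(u)\cap A)\le\theta w(A)$ for all $u\in A$. Every nonempty set $A_0$ has a sparse subset of weight at least $\theta^{r-2}w(A_0)$. To find it, as long as some $u$ violates the condition, replace the current set by its intersection with $N_G(u)$. This can happen at most $r-2$ times, because $G$ is $K_r$-free.

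Fix $v\in V(F)$ and identify $A(v)$ with its image under $\pi$. Remove sparse subsets from $A(v)$ one after another, each of weight at least $\theta^{r-2}/s$, until the remainder has weight less than $1/s$. For each removed set $A$, put
\[
M=\frac{U^2}{w(A)},\qquad Z=\pi(B(v)).
\]
Then $1\le M\le U^{2r}\le W$, $A\subseteq Z$, and $w(Z)\le U$. Take the move equal to $M$ on $A$, to $-1$ on $Z\setminus A$, and to $0$ elsewhere. Give it centre $\pi(v)$ and rate $w(v)/M$.

Each $u\in A$ has neighbours of weight at most $1/M\le1$ in $A$, and so of weight at least $D(u,v)-1$ in $Z\setminus A$. With edge masses computed in $G$, we have $m(A)\le w(A)/(2M)$ and $m(Z)\le U^2/2$. Also $\psi(M)\le2M\ln(1+M)$. The profit of the move, divided by $M$, is therefore at least
\begin{align*}
&2\sum_{u\in A}w(u)(D(u,v)-1)-2\Lambda M\,m(A)-\frac{2\Lambda\,m(Z)}M-\frac{\Lambda w(A)\psi(M)}M-\frac{\Lambda w(Z)}M\\
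&\qquad\ge\sum_{u\in A}w(u)\big(2D(u,v)-2-3\Lambda-2\Lambda\ln(1+M)\big)\ \ge\ \sum_{u\in A}w(u)D(u,v).
\end{align*}
The last step uses $\ln(1+M)=O(r\ln^4s)$ and $D(u,v)>\ln^5s$.

These moves form our system. The moves defined from $v$ have total rate at most $w(v)\theta w(A(v))$. Different preimages of one vertex of $G_0$ have neighbourhoods with disjoint images, so the load is at most $L$.

Since $N_F(v)\subseteq B(v)$, the triangles of $F$ on an edge $uv$ have mass at most $w(u)w(v)D(u,v)$. So the profit $b$ is at least the mass of the triangles on those edges $uv$ for which $u$ lies in a set removed from $A(v)$. The edges from $v$ to the remainder of $A(v)$ lie in triangles of mass at most $w(v)w(N_F(v))/s$. Thus the graph $F_1$ left after the deletions satisfies
\begin{equation}\label{eq:delete}
t(F)\le t(F_1)+b+2m(G_0)/s .
\end{equation}

\emph{The splitting.} Fix a vertex $u$. We partition $N_{F_1}(u)$ into groups by ball growing, a standard method (see~\cite{Awerbuch}). Neighbourhoods and masses are now taken in $F_1$. Let $J\subseteq N(u)$ be the set of vertices not yet in a group, and suppose that some $v\in J$ has $w(N(v)\cap J)\ge1/s$. Define
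\[
S_1=N(v)\cap J,\qquad S_{j+1}=S_j\cup\{z\in J:w(N(z)\cap S_j)\ge s^{-3}\}.
\]
By induction, each $z\in S_j$ has $\sum_{i\le j}\omega_i(v,z)\ge s^{-3(j-1)}$ in $F$. So $S_j\subseteq B(v)$ for $j\le h$. The edge $uv$ was not deleted, and therefore $w(S_j)\le D(u,v)\le y$.

The numbers $a_j=m(S_j)+w(S_1)/s$ lie between $s^{-2}$ and $s^2$, while $(1+1/\ln s)^{h-1}>s^4$. So some $j<h$ has $a_{j+1}-a_j\le a_j/\ln s$. The edges from $S_j$ to $S_{j+1}\setminus S_j$ have mass at most $a_{j+1}-a_j$. Those from $S_j$ to $J\setminus S_{j+1}$ have mass at most $s^{-3}w(J)\le s^{-2}\le w(S_j)/s$. Make $S_j$ a group. The edges from it to the rest of $J$ have mass at most
\[
m(S_j)/\ln s+2w(S_j)/s .
\]
Repeat this while a suitable $v$ exists. At the end $m(J)\le w(J)/s$, and we make each remaining vertex a group by itself. All groups have weight at most $y$, and the edges between different groups have mass at most $m(N(u))/\ln s+2w(N(u))/s$.

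Now replace each vertex $u$ by one copy for each of its groups, and attach each edge $uv$ to the copy of $u$ whose group contains $v$. This gives a splitting $F'$ with weighted degrees at most $y$. A triangle is lost only if, at one of its vertices, the other two lie in different groups. Hence
\[
t(F_1)-t(F')\le\sum_uw(u)\Big(\frac{m(N(u))}{\ln s}+\frac{2w(N(u))}s\Big)\le\frac{3\,t(G_0)}{\ln s}+\frac{4\,m(G_0)}s .
\]
Together with~\eqref{eq:delete}, this proves the claim.
\end{proofclaim}

Start with $F=G_0$ and $s=L$. Apply Claim~\ref{cl:split} repeatedly, replacing $s$ by $\ln^5s\le\sqrt s$, until $s<s_0$. This takes at most $L$ steps, over which $\sum1/\ln s\le2/\ln s_0$ and $\sum1/s\le2/s_0$. The last splitting has triangle mass at most $s_0m(G_0)$. If $b$ is the total profit of all the systems, then
\[
t(G_0)\le b+\frac6{\ln s_0}\,t(G_0)+\Big(s_0+\frac{12}{s_0}\Big)m(G_0)\le b+\frac{t(G_0)}2+2s_0\,m(G_0).
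\]
Take the union of the systems and double all rates.
\end{proof}

\begin{lemma}\label{lem:dual}
There is $C'=C'(r)$ such that the following holds for large $L$. For every $\lambda:V(G)\to(0,\infty)$, some system of load at most $L^3$ has profit at least $\sum_v\lambda(v)w(v)(\tau(v)-C'd(v))$.
\end{lemma}

\begin{proof}
Order the vertices by $\lambda$, breaking ties arbitrarily, and call this order $\prec$. Let $E$ be the sum over all edges, and $T$ the sum over all triangles, of the mass multiplied by the largest value of $\lambda$ on that edge or triangle. Then
\begin{equation}\label{eq:ET}
\sum_v\lambda(v)w(v)\tau(v)\le6T,\qquad E\le\sum_v\lambda(v)w(v)d(v).
\end{equation}
Write $\lambda_1\ge\lambda_2\ge\lambda_3$ for the values on a triangle. Let $T_{23}$, $T_{12}$ and $T_0$ be the contributions to $T$ of the triangles with $\lambda_2\ge R\lambda_3$, with $\lambda_1\ge R\lambda_2$, and with $\lambda_1<R^2\lambda_3$, respectively. Then $T\le T_{23}+T_{12}+T_0$. We build one system for each term. In the first two, a triangle yields profit through the move centred at its middle vertex, and we use $\psi(a)\le a^2$.

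For $T_{23}$, let $a=R^{-1/2}$. For each $v$, take the move with centre $v$ and rate $w(v)$ that equals $a$ on $\{u\in N(v):u\succ v\}$, equals $-1$ on $\{u\in N(v):\lambda(u)\le\lambda(v)/R\}$, and vanishes elsewhere. Summed over $v$, the edges between the two sets give profit at least $aT_{23}$. The edges inside the first set cost at most $2a^2T$, and those inside the second cost at most $2T/R$. The terms in $\psi$ cost at most $a^2E+E/R$. After multiplying the rates by $41/a$, the profit is at least
\[
41T_{23}-82a(2T+E)\ge41T_{23}-T/10-E .
\]

For $T_{12}$, take for each $v$ the move with centre $v$ and rate $w(v)$ that equals $1$ on $\{u\in N(v):\lambda(u)\ge R\lambda(v)\}$, equals $-1/20$ on $\{u\in N(v):u\prec v\}$, and vanishes elsewhere. The edges between the two sets give at least $T_{12}/20$. An edge inside the first set forms with $v$ a triangle counted in $T_{23}$, so these edges cost at most $2T_{23}$. The edges inside the second set cost at most $2T/400$, and the terms in $\psi$ cost at most $2E$. After multiplying the rates by $20$, the profit is at least
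\[
T_{12}-40T_{23}-T/10-40E .
\]

For $T_0$, let $G_j$ be the subgraph induced by $\{v:R^{2j}\le\lambda(v)<R^{2j+4}\}$, for $j\in\mathbb Z$. Each vertex lies in two of these graphs, and each triangle counted in $T_0$ lies in at least one. Apply Lemma~\ref{lem:window} to each $G_j$ with the function $\lambda/R^{2j}$, and multiply the rates by $\Lambda$. The total profit with respect to $\lambda$ is at least
\[
\sum_jR^{2j+4}\big(t(G_j)-4s_0m(G_j)\big)\ge T_0-8\Lambda s_0E .
\]

The union of the three systems has load $O(L^2)$ and profit at least $\frac45T-(41+8\Lambda s_0)E$. Multiply all rates by $8$ and use~\eqref{eq:ET}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moves}]
To each system of load at most $L^3$, associate the vector $x\in\mathbb R^{V(G)}$ whose coordinate $x_v$ is the left side of~\eqref{eq:moves}. These vectors form a bounded convex set $\mathcal X$, and the profit of the system equals $-\sum_v\lambda(v)w(v)x_v$. Let $C=C'+1$.

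Suppose that no $x\in\mathcal X$ has $x_v<Cd(v)-\tau(v)$ for all $v$. Separating $\mathcal X$ from this open orthant gives a nonzero vector $\nu\ge0$ such that
\[
\sum_v\nu_v\big(x_v+\tau(v)-C'd(v)\big)\ge\sum_v\nu_vd(v)>0\qquad\text{for all }x\in\mathcal X .
\]
As $\mathcal X$ is bounded, we can perturb $\nu$ so that all its coordinates are positive and the left side remains positive on $\mathcal X$. This contradicts Lemma~\ref{lem:dual} for $\lambda(v)=\nu_v/w(v)$. So some system of load at most $L^3$ satisfies~\eqref{eq:moves}, and every such system satisfies (a) and (b).
\end{proof}

\end{document}
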